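\documentclass[reqno, 11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\nms}[1]{\| #1 \|}
\newcommand{\Nms}[1]{\Big\| #1 \Big\|}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of mixed norm $l^2$ decoupling for paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short derivation of the sharp $(l^2, L^q_tL^r_x)$ decoupling theorem of Dasu, Jung, Li, and Madrid from the diagonal case due to Bourgain and Demeter. The estimate comes from averaging over time slices, and its sharpness from sending translates of wavepackets to infinity.
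\end{abstract}
\maketitle

\section{Introduction}
Fix $d \geq 1$ and put $Q := [-1, 1]^d \times [-2d, 2d]$. Given $\delta \in (0, 1)$ and $\om \in \R^d$, set
\begin{align*}
A_{\om}(\xi, \eta) := \Big(\frac{\xi - \om}{\delta}, \frac{\eta - 2\om \cdot (\xi - \om) - |\om|^2}{\delta^2}\Big), \qquad \ta_{\om} = \ta_{\om, \delta} := A_{\om}^{-1}(Q) \subset \R^d \times \R.
\end{align*}
Thus $\ta_\om$ is a box of dimensions about $\delta \times \cdots \times \delta \times \delta^2$, tangent to the paraboloid at $(\om, |\om|^2)$. Write $P_{\ta}f := (\wh{f}1_{\ta})^{\vee}$, and let $\nms{\cdot}_{q, r}$ be the norm of $L^q_tL^r_x(\R^d \times \R)$. The decoupling constant $D_{q, r}(\delta)$ is the least number such that
\begin{align*}
\Nms{\sum_{\om \in \Xi}P_{\ta_\om}f}_{q, r} \leq D_{q, r}(\delta)\Big(\sum_{\om \in \Xi}\nms{P_{\ta_\om}f}_{q, r}^2\Big)^{1/2}
\end{align*}
whenever $\Xi \subset [-1, 1]^d$ is $\delta$-separated and $\wh{f}$ is supported in $\bigcup_{\om \in \Xi}\ta_\om$. This is the definition used in \cite{DJLM}, which follows Tao \cite{247B}. In these terms, the theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD} gives, for every $\vep > 0$,
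\begin{align}\label{bd}
D_{p, p}(\delta) \lsm_{\vep} \delta^{-\vep}, \qquad \text{where } p := \frac{2(d + 2)}{d}.
\end{align}
Starting from \eqref{bd}, Dasu, Jung, Li, and Madrid found all the mixed norms for which decoupling holds. Our purpose is to simplify the proof of their result.

\begin{thm}[{\cite[Theorem 1]{DJLM}}]\label{main}
Let $1 \leq q, r \leq \infty$. The bound $D_{q, r}(\delta) \lsm_{q, r, \vep} \delta^{-\vep}$ holds for all $\vep > 0$ and $\delta \in (0, 1)$ precisely when
\begin{align}\label{region}
2 \leq q \leq \infty, \qquad 2 \leq r \leq \frac{2(d + 2)}{d}, \qquad \frac{2}{q} + \frac{d}{r} \geq \frac{d}{2}.
\end{align}
\end{thm}

A few more lines recover their sharp exponent outside this region.

\begin{prop}[{\cite[Proposition 2]{DJLM}}]\label{full}
Let $2 \leq q, r \leq \infty$ and $\sigma := \max(0, \frac{d}{2} - \frac{d}{r} - \frac{2}{q}, \frac{d}{2} - \frac{d + 2}{r})$. Then $\delta^{-\sigma} \lsm D_{q, r}(\delta) \lsm_{\vep} \delta^{-\sigma - \vep}$ for every $\vep > 0$.
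\end{prop}

We quote two results, both of which are also taken as given in \cite{DJLM}. One is \eqref{bd}. The other is the Riesz--Thorin theorem for mixed norms on products of $\sigma$-finite measure spaces \cite[p. 316]{BP}. It says that if a linear operator maps $L^{a_i}L^{b_i}$ to $L^{q_i}L^{r_i}$ with norm at most $M_i$ for $i = 0, 1$, with all exponents in $[1, \infty]$, then it maps $L^{a}L^{b}$ to $L^{q}L^{r}$ with norm at most $M_0^{1 - \lambda}M_1^{\lambda}$. Here $0 \leq \lambda \leq 1$ and $\frac{1}{a} = \frac{1 - \lambda}{a_0} + \frac{\lambda}{a_1}$, and likewise for $b$, $q$, $r$.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DJLM}. For sufficiency, it introduces a smoothed and a time localized decoupling constant, proves four comparison inequalities among the three constants, and combines repeated interpolation with a reverse H\"older inequality. We keep its two endpoints $(q, r) = (\infty, 2)$ and $(p, p)$, and its use of H\"older's inequality in time, but apply them to an operator acting on a single time slice. Time then carries a probability measure, so lowering $q$ costs nothing and one interpolation is enough. The exact identity \eqref{average} and a change of variables turn the slice estimate into decoupling. No auxiliary decoupling constant, partition of the time axis, or reverse H\"older inequality is needed. This passage is in the spirit of the transference principle for $X^{s, b}$ spaces \cite[Lemma 2.9]{Tao}, and the case $q = r$ of the slice estimate is a close relative of Schippa's smoothing estimate in modulation spaces \cite[Theorem 1.1]{Schippa}.

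For necessity, our examples are limiting forms of those in \cite{DJLM}. In particular, the idea of making many bushes focus at different times is taken from there, where it is credited to Guth. We let the distance between translates tend to infinity while $\delta$ stays fixed, a device that goes back to H\"ormander \cite{Hormander} (see also \cite{HR} for translation invariant operators on mixed norm spaces). This removes the tube geometry and the estimates of error terms, and it covers infinite exponents along with finite ones.

\subsection*{Notation}
Constants implicit in $\lsm$, $\gtrsim$, $\sim$, and $O(\cdot)$ depend only on $d$, on any subscripts, and on bump functions that are fixed once $d$ is. We put $e(t) := e^{2\pi i t}$ and $\wh{g}(\zeta) := \int g(z)e(-z \cdot \zeta)\, dz$. For a function $g$ on $\R^d \times \R$, its slice $g(\cdot, t)$ is written $g(t)$. The norm $\nms{\cdot}_r$ and the symbol $\ast$ refer to $\R^d$. Sums $(\sum_j a_j^r)^{1/r}$ are read as maxima when $r = \infty$.

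To a Schwartz function $\Phi$ on $\R^d \times \R$ we attach the wavepackets
\begin{align*}
\Phi_{\om}(x, t) := e(\om \cdot x + |\om|^2 t)\,\Phi(\delta(x + 2t\om), \delta^2 t).
\end{align*}
Let $w(t) := (1 + \delta^2|t|)^{-2}$, so that $\nms{w}_{L^q(\R)} \lsm \delta^{-2/q}$ for $1 \leq q \leq \infty$. Changes of variables give
\begin{align}\label{packet}
\wh{\Phi_\om} = \delta^{-d - 2}\,\wh{\Phi} \circ A_\om \qquad \text{and} \qquad \nms{\Phi_\om(t)}_r = \delta^{-d/r}\nms{\Phi(\delta^2 t)}_r \lsm \delta^{-d/r}w(t).
\end{align}

\section{Proof of necessity in Theorem \ref{main}}
We claim that for all $1 \leq q, r \leq \infty$ and $\delta \in (0, 1)$,
\begin{align}\label{lower}
D_{q, r}(\delta) \gtrsim \max\big(\delta^{-(\frac{d}{2} - \frac{d}{r} - \frac{2}{q})},\ \delta^{-(\frac{d}{2} - \frac{d + 2}{r})},\ \delta^{-d(\frac{1}{r} - \frac{1}{2})},\ \delta^{-d(\frac{1}{q} - \frac{1}{2})}\big).
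\end{align}
If \eqref{region} fails, one of these four terms is a negative power of $\delta$, so necessity follows.

Suppose that the boxes $\ta_\om$, $\om \in \Xi$, are disjoint, and that each $f_\om$ is a Schwartz function with Fourier support in $\ta_\om$. Then $f := \sum_\om f_\om$ has $P_{\ta_\om}f = f_\om$, and so
\begin{align}\label{test}
\Nms{\sum_{\om \in \Xi}f_\om}_{q, r} \leq D_{q, r}(\delta)\Big(\sum_{\om \in \Xi}\nms{f_\om}_{q, r}^2\Big)^{1/2}.
\end{align}
For the rest of this section take $\Xi := 3\delta\Z^d \cap [-1, 1]^d$. Its boxes are disjoint, and $N := \#\Xi \sim \delta^{-d}$. Fix a Schwartz function $\Phi$ such that $\wh{\Phi}$ is nonnegative, is supported in $Q$, and has integral $1$. By \eqref{packet}, we may take $f_\om$ in \eqref{test} to be any finite sum of translates of $\Phi_\om$.

\subsection{Distant translates}
Fix a unit vector $v \in \R^d$.

\begin{lemma}\label{far}
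Let $g_1, \ldots, g_J$ be Schwartz functions on $\R^d \times \R$ and let $1 \leq q, r \leq \infty$. Then
\begin{align}
\lim_{L \to \infty}\Nms{\sum_{j}g_j(x - jLv, t)}_{q, r} &= \Nms{\Big(\sum_j \nms{g_j(t)}_r^r\Big)^{1/r}}_{L^q_t},\label{space}\\
\lim_{L \to \infty}\Nms{\sum_{j}g_j(x, t - jL)}_{q, r} &= \Big(\sum_j \nms{g_j}_{q, r}^q\Big)^{1/q}.\label{time}
\end{align}
\end{lemma}
\begin{proof}
Replace each $g_j$ by $g_j1_{|(x, t)| \leq R}$. Once $L > 2R$, the translates have disjoint supports in $x$ in the first case and in $t$ in the second, so both identities hold without the limit. By the triangle inequality, the replacement changes each of the four expressions by at most $\sum_j\nms{g_j1_{|(x, t)| > R}}_{q, r}$. This does not depend on $L$ and tends to $0$ as $R \to \infty$.
\end{proof}

\subsection{Necessity of $\frac{2}{q} + \frac{d}{r} \geq \frac{d}{2}$ and $r \leq \frac{2(d + 2)}{d}$}
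Consider the bush $B := \sum_{\om \in \Xi}\Phi_\om$. By \eqref{packet}, $\wh{B}$ is nonnegative, has integral $N$, and is supported within distance $O(1)$ of the origin. By Fourier inversion, there is $c = c(d) \in (0, \frac{1}{2})$ such that $\operatorname{Re}B(x, t) \geq N/2$ when $|x|, |t| \leq c$. Hence $\nms{B(t)}_r \gtrsim N$ for $|t| \leq c$.

Given an integer $1 \leq J \leq \delta^{-2}$, let
\begin{align*}
f_\om(x, t) := \sum_{j = 1}^{J}\Phi_\om(x - jLv, t - j), \qquad \text{so that} \qquad \sum_{\om \in \Xi}f_\om(x, t) = \sum_{j = 1}^{J}B(x - jLv, t - j).
\end{align*}
Applying \eqref{space} and restricting $t$ to the $J$ disjoint intervals $[j - c, j + c]$, we get
\begin{align*}
\lim_{L \to \infty}\Nms{\sum_{\om \in \Xi}f_\om}_{q, r} = \Nms{\Big(\sum_{j = 1}^{J}\nms{B(t - j)}_r^r\Big)^{1/r}}_{L^q_t} \gtrsim NJ^{1/q}.
\end{align*}
Since $w(t - j) \leq 4w(t)$ for $1 \leq j \leq \delta^{-2}$, \eqref{space} and \eqref{packet} also give
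\begin{align*}
\lim_{L \to \infty}\nms{f_\om}_{q, r} = \Nms{\Big(\sum_{j = 1}^{J}\nms{\Phi_\om(t - j)}_r^r\Big)^{1/r}}_{L^q_t} \lsm J^{1/r}\delta^{-\frac{d}{r} - \frac{2}{q}}.
\end{align*}
Letting $L \to \infty$ in \eqref{test}, we conclude that
\begin{align*}
D_{q, r}(\delta) \gtrsim J^{\frac{1}{q} - \frac{1}{r}}\,\delta^{-(\frac{d}{2} - \frac{d}{r} - \frac{2}{q})}.
\end{align*}
The choices $J = 1$ and $J = \lfloor\delta^{-2}\rfloor$ yield the first two bounds in \eqref{lower}.

\subsection{Necessity of $r \geq 2$ and $q \geq 2$}
List $\Xi$ as $\om_1, \ldots, \om_N$. By \eqref{packet}, $\nms{\Phi_\om(t)}_r$ is independent of $\om$, and hence so is $a := \nms{\Phi_\om}_{q, r} \in (0, \infty)$. Use \eqref{test} first with $f_{\om_j} := \Phi_{\om_j}(x - jLv, t)$ and then with $f_{\om_j} := \Phi_{\om_j}(x, t - jL)$. Both times the right side is $D_{q, r}(\delta)N^{1/2}a$. By Lemma \ref{far}, the left side tends to $N^{1/r}a$ and to $N^{1/q}a$, respectively. These are the last two bounds in \eqref{lower}.

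\section{Proof of sufficiency in Theorem \ref{main}}\label{suff}
Let $\Xi \subset [-1, 1]^d$ be $\delta$-separated, and let each $f_\om \in L^q_tL^r_x$ have Fourier support in $\ta_\om$. We show that under \eqref{region},
\begin{align}\label{goal}
\Nms{\sum_{\om \in \Xi}f_\om}_{q, r} \leq M\Big(\sum_{\om \in \Xi}\nms{f_\om}_{q, r}^2\Big)^{1/2}
\end{align}
with $M \lsm_\vep \delta^{-\vep}$. Sufficiency is the case $f_\om = P_{\ta_\om}f$.

We may assume that $\delta < 1/4$, since otherwise $\#\Xi \lsm 1$. After splitting $\Xi$ into $O(1)$ subsets and using the triangle inequality, we may also assume that the cubes $\om + [-4\delta, 4\delta]^d$ are disjoint.

\subsection{Reduction to a single time slice}
Fix a Schwartz function $\Psi$ such that $\wh{\Psi}$ equals $1$ on $3Q$ and is supported in $4Q$, and let $K_\om := \delta^d\Psi_\om$. By \eqref{packet}, $\wh{K_\om}$ is supported in $A_\om^{-1}(4Q) \subset \ta_{\om, 4\delta}$, and $\nms{K_\om(s)}_1 \lsm w(s)$. For a family $h = (h_\om)_{\om \in \Xi}$ of functions on $\R^d$ and $s \in \R$, define
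\begin{align*}
U(s)h := \sum_{\om \in \Xi}K_\om(s) \ast h_\om, \qquad \nms{h}_{l^2L^r} := \Big(\sum_{\om \in \Xi}\nms{h_\om}_r^2\Big)^{1/2}.
\end{align*}
By Young's inequality, each term satisfies
\begin{align}\label{young}
\nms{K_\om(s) \ast h_\om}_r \lsm w(s)\nms{h_\om}_r.
\end{align}
Let $\phi(s) := (\frac{\sin \pi s}{\pi s})^2$ be the Fej\'er kernel, whose Fourier transform is $\max(1 - |\tau|, 0)$. Then
\begin{align*}
d\mu(s) := \delta^2\phi(\delta^2 s)\, ds
\end{align*}
is a probability measure on $\R$, and $d\mu \leq \delta^2\, ds$.

\begin{prop}[The slice estimate implies decoupling]\label{transfer}
Let $2 \leq q, r \leq \infty$, and suppose that
\begin{align}\label{slice}
\big\|\,\nms{U(s)h}_r\big\|_{L^q(d\mu(s))} \leq M\nms{h}_{l^2L^r} \qquad \text{for all } h \in l^2L^r.
\end{align}
Then \eqref{goal} holds with the same $M$.
\end{prop}
\begin{proof}
The Schwartz function $\Theta(y, s) := \Psi(y, s)\phi(s)$ satisfies
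\begin{align*}
\wh{\Theta}(\xi, \eta) = \int_{-1}^{1}\wh{\Psi}(\xi, \eta - \tau)(1 - |\tau|)\, d\tau = 1 \qquad \text{for } (\xi, \eta) \in 2Q.
\end{align*}
So by \eqref{packet}, the Fourier transform of $\delta^{d + 2}\Theta_\om(y, s) = K_\om(y, s)\,\delta^2\phi(\delta^2 s)$ equals $1$ on a neighborhood of $\ta_\om$. Hence $f_\om$ equals its space-time convolution with this function, and the integral converges absolutely by H\"older's inequality. Write $F := \sum_\om f_\om$ and $\mb{f}(t) := (f_\om(t))_{\om \in \Xi}$. Integrating first in $y$ and summing over $\om$, we obtain
\begin{align}\label{average}
F(t) = \int_{\R}U(s)\mb{f}(t - s)\, d\mu(s).
\end{align}

Suppose $q < \infty$. We apply Minkowski's and Jensen's inequalities to \eqref{average}, then substitute $t \mapsto t + s$ for each fixed $s$, and then use \eqref{slice} with $h = \mb{f}(t)$ for each fixed $t$:
\begin{align*}
\int\nms{F(t)}_r^q\, dt &\leq \iint\nms{U(s)\mb{f}(t - s)}_r^q\, d\mu(s)\, dt\\
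&= \iint\nms{U(s)\mb{f}(t)}_r^q\, d\mu(s)\, dt \leq M^q\int\Big(\sum_{\om \in \Xi}\nms{f_\om(t)}_r^2\Big)^{q/2}\, dt.
\end{align*}
Since $q \geq 2$, the triangle inequality in $L^{q/2}(\R)$ now gives \eqref{goal}.

If $q = \infty$, then $\nms{U(s)h}_r \leq M\nms{h}_{l^2L^r}$ for every $s$, because the left side is continuous in $s$ and $\mu$ has full support. Thus \eqref{goal} follows by taking $L^r$ norms in \eqref{average}.
\end{proof}

It remains to prove \eqref{slice} with $M \lsm_\vep \delta^{-\vep}$ in the region \eqref{region}.

\subsection{The $L^\infty_tL^2_x$ and $L^p_tL^p_x$ estimates}
For fixed $s$, the functions $K_\om(s) \ast h_\om$ have Fourier supports in the disjoint cubes $\om + [-4\delta, 4\delta]^d$. Orthogonality and \eqref{young} give $\nms{U(s)h}_2 \lsm \nms{h}_{l^2L^2}$. This is \eqref{slice} for $(q, r) = (\infty, 2)$.

For $(q, r) = (p, p)$, by \eqref{young} and density we may take the $h_\om$ to be Schwartz. Then $g_\om(x, s) := (K_\om(s) \ast h_\om)(x)$ has Fourier transform $\wh{K_\om}(\xi, \eta)\wh{h_\om}(\xi)$, which is smooth and supported in $\ta_{\om, 4\delta}$. These boxes are disjoint and $\Xi$ is $4\delta$-separated, so \eqref{test} applies at scale $4\delta$. Also $\nms{g_\om}_{p, p} \lsm \delta^{-2/p}\nms{h_\om}_p$ by \eqref{young}. Using $d\mu \leq \delta^2\, ds$ and \eqref{bd}, we find that
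\begin{align*}
\big\|\,\nms{U(s)h}_p\big\|_{L^p(d\mu(s))} \leq \delta^{2/p}\Nms{\sum_{\om \in \Xi}g_\om}_{p, p} \lsm D_{p, p}(4\delta)\nms{h}_{l^2L^p} \lsm_\vep \delta^{-\vep}\nms{h}_{l^2L^p}.
\end{align*}

\subsection{Interpolation}
Both $(\infty, 2)$ and $(p, p)$ satisfy $\frac{2}{q} + \frac{d}{r} = \frac{d}{2}$. The Riesz--Thorin theorem, applied to the linear map $h \mapsto U(\cdot)h$, therefore gives \eqref{slice} with $M \lsm_\vep \delta^{-\vep}$ whenever $2 \leq r \leq p$ and $\frac{2}{q} + \frac{d}{r} = \frac{d}{2}$. Since $\mu$ is a probability measure, \eqref{slice} stays true when $q$ is decreased. This covers all of \eqref{region}, and Theorem \ref{main} is proved. \qed

\section{Proof of Proposition \ref{full}}
The lower bound follows from \eqref{lower} and the trivial bound $D_{q, r}(\delta) \geq 1$. For the upper bound, keep the setting of Section \ref{suff} and put $\alpha(q, r) := \frac{d}{2} - \frac{d}{r} - \frac{2}{q}$. By \eqref{young} and Cauchy--Schwarz, $\nms{U(s)h}_\infty \lsm \delta^{-d/2}\nms{h}_{l^2L^\infty}$. So \eqref{slice} holds with $M \lsm_\vep \delta^{-\alpha(q, r) - \vep}$ at each of $(\infty, 2)$, $(p, p)$, and $(\infty, \infty)$. Since $\alpha$ is affine in $(\frac{1}{q}, \frac{1}{r})$, interpolation extends this to the triangle they span, that is, to all pairs with $q \geq r$ and $\alpha(q, r) \geq 0$.

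Given any $q, r \geq 2$, define $q_* \geq q$ by $\frac{2}{q_*} = \min(\frac{2}{q}, \frac{2}{r}, \frac{d}{2} - \frac{d}{r})$. Then $(q_*, r)$ lies in this triangle and $\alpha(q_*, r) = \sigma$. Decreasing $q_*$ to $q$ in \eqref{slice} and applying Proposition \ref{transfer} gives $D_{q, r}(\delta) \lsm_\vep \delta^{-\sigma - \vep}$. \qed

\end{document}
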